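\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\Tinv}{T^{(K,\eps)}_{\mathrm{inv}}}
\newcommand{\TS}{T^{\Sigma}}
\newcommand{\bn}{\bar n}
\newcommand{\occ}[1]{\left\langle #1\right\rangle}

\title[Crossing a fitness valley: A short proof]{Crossing a fitness valley in a changing environment:\\ A short proof by a test function}
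\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a competing asexual population whose birth, death and competition rates change periodically, in the limit of large populations and rare mutations. Esser and Kraut showed that the time it needs to cross a strict fitness valley is asymptotically exponential. We give a short and self-contained proof. It obtains the Laplace transform of the crossing time from Dynkin's formula for one explicit test function, and it needs no comparison with branching processes and no analysis of excursions. The argument applies to every valley whose traits are unfit on average, and hence also to valleys with a pit stop. There it confirms the time scale found by Esser and Kraut, but shows that their constant has to be corrected.
\end{abstract}

\maketitle

\section{Introduction}

Some beneficial traits can only be reached through a series of mutations, each of which is harmful on its own. A large population does not pass through such a \emph{fitness valley} as a whole. It keeps producing short-lived families of mutants, until one of them happens to collect all the required mutations. If the environment changes, as it does with the seasons or under a periodic treatment, the prospects of a family also depend on when it is founded.

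A standard setting for these questions is the individual-based model of adaptive dynamics \cite{FM04,Cha06}, with carrying capacity $K$. For constant parameters and mutation probability $\mu_K=K^{-1/\alpha}$, Bovier, Coquille and Smadi \cite{BCS19} proved that a valley of length $L>\alpha$ is crossed after an exponential time of order $1/(K\mu_K^L)$. Esser and Kraut introduced parameters that vary periodically on a time scale $1\ll\lambda_K\ll\ln K$ in \cite{EK23}, and treated valleys in this environment in \cite{EK25}. They consider \emph{strict} valleys, whose traits are unfit at all times, and valleys with a \emph{pit stop}, where one trait is fit during one phase. The strict case is also presented in \cite[Section 12.3]{BK26}.

The proof in \cite{EK25}, which is the only one we know of, follows a successful family forwards in time. It determines the sizes of the traits up to $\lfloor\alpha\rfloor$, counts births in subcritical excursions of the remaining ones, and then takes the final mutant through several stages of growth. Each step rests on a coupling, and the pit stop requires a second analysis.

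Here we work backwards in time. We give every mutant a weight, which approximates the probability that its descendants invade, and apply the generator to the resulting probability that all living mutants fail. The leading terms cancel except for one, which is the crossing rate. This proves a single limit theorem for all valleys that are unfit on average. The strict valley and the pit stop are then two evaluations of a deterministic integral. The first gives Main Result 1 of \cite{EK25} in full. The second gives the time scale of Main Result 2 of \cite{EK25}, with a different constant. We show by an example that the constant stated there is not correct in general.

The ingredients have a long history. The weight of the fit trait is Kendall's survival probability \cite{Ken48}. Its behaviour for long periods was studied by Carmona and Gandon \cite{CG20}, and it was recently used for invasion into a cycling resident population in \cite{BMST26}. Linearising survival probabilities in the mutation rate is familiar from work on evolutionary escape, such as \cite{IMN04}. Reading off an exponential law from an approximate solution of a resolvent equation is in the spirit of \cite{LMS21}. We also use an exponential drift bound as in \cite{Haj82}, and we finish with a Lotka--Volterra approximation as in \cite{Cha06,EtKu86}. What we add is the combination of these ideas in a test function for the interacting process, and the estimate of its error. No result from these works is needed in the proofs, which use only Dynkin's formula, the inequalities of Doob and Gronwall, and standard facts on convergence in law.

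Section \ref{sec:results} contains the model and the results. In Section \ref{sec:heur} we explain the test function and discuss the pit stop constant. The proofs are in Section \ref{sec:proofs}, apart from two elementary facts that are proved in Appendix \ref{sec:app}.

\section{Model and Results}\label{sec:results}

\subsection{Model introduction}
We use the model of \cite{EK25}. The traits are $0,\dots,L$. The environment runs periodically through phases $i=1,\dots,\ell$, starting with phase 1 at time 0. Phase $i$ lasts for a time $\lambda_KT_i$, where $T_i>0$ and $1\ll\lambda_K\ll\ln K$. We put $\TS=T_1+\dots+T_\ell$. In phase $i$ the birth, death and competition rates are $b^i_v,d^i_v,c^i_{v,w}\ge0$, with $c^i_{v,v}>0$. For any quantity with a phase index, such as $b^i_v$, we write $b_v(t)$ for its value in the phase that contains the time $t\in\R$. We mostly suppress the dependence on $K$, and write $\lambda=\lambda_K$ and $\mu=\mu_K=K^{-1/\alpha}$, where $\alpha>0$.

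Let $N_v(t)$ be the number of individuals of trait $v$. Each of them gives birth at rate $b_v(t)$ and dies at rate
\[
D_v=d_v(t)+\frac1K\sum_{w=0}^Lc_{v,w}(t)N_w(t).
\]
The child has trait $\min\{v+1,L\}$ with probability $\mu$, and trait $v$ otherwise. This defines a Markov process $N$ with time-dependent generator $\mathcal L_t$. The net growth rates, equilibria, invasion fitnesses and average fitnesses are
\[
r^i_v=b^i_v-d^i_v,\qquad \bn^i_v=\frac{r^i_v}{c^i_{v,v}},\qquad f^i_{w,v}=r^i_w-c^i_{w,v}\bn^i_v,\qquad f^\av_{v,0}=\frac1{\TS}\sum_{i=1}^\ell T_if^i_{v,0}.
\]
We are interested in the invasion time
\[
\Tinv=\inf\Big\{t\ge0:\ \Big|\frac{N_L(t)}K-\bn_L(t)\Big|<\eps\ \text{ and }\ \frac1K\sum_{v<L}N_v(t)<\eps\Big\}.
\]

\begin{assumption}[Standing assumptions]\label{ass:stand}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $\alpha<L$, and $\bn^i_0>0$ for all $i$.
\item $N_0(0)=\lfloor\bn^1_0K\rfloor$, and $N_v(0)=0$ for $v\ge1$.
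\item $f^i_{0,L}<0$ in every phase with $f^i_{L,0}>0$.
\end{enumerate}
\end{assumption}

The condition $\alpha<L$ says that $1/(K\mu^L)$ diverges. It is a standing convention in \cite{EK25} as well, see Section 3.1 there. We let $n_-$ and $n_+$ be the smallest and the largest of the $\bn_0^i$. An exponential variable with parameter $0$ is understood to be infinite.

\subsection{Main Result 1: Strict fitness valley}

\begin{assumption}[Strict fitness valley]\label{ass:strict}
For all phases $i$, we have $f^i_{v,0}<0$ for $0<v<L$, and $f^i_{L,0}\ne0$. Moreover, $f^\av_{L,0}>0$.
\end{assumption}

The function $g(t)=\lambda^{-1}\int_0^{\lambda t}f_{L,0}(s)\dd s$ does not depend on $K$. Define
\[
A=\{t\ge0:\ g(t+s)>g(t)\text{ for all }s\in(0,\TS]\},
\]
and let $A_i$ be the set of $t\in A\cap[0,\TS)$ such that $\lambda t$ lies in phase $i$. The effective crossing rate is
\begin{equation}\label{eq:Reff}
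R^{\mathrm{eff}}_L=\sum_{i:\,f^i_{L,0}>0}\frac{\mathrm{Leb}(A_i)}{\TS}\;\bn^i_0\,b^i_0\Bigg(\prod_{v=1}^{L-1}\frac{b^i_v}{|f^i_{v,0}|}\Bigg)\frac{f^i_{L,0}}{b^i_L}.
\end{equation}
This is the rate of \cite{EK25}, where the product is written in two parts, split at $\lfloor\alpha\rfloor$.

\begin{theorem}\label{thm:strict}
Under Assumptions \ref{ass:stand} and \ref{ass:strict}, for every $\eps\in(0,n_-)$, the variable $K\mu_K^L\Tinv$ converges in law, as $K\to\infty$, to an exponential variable with parameter $R^{\mathrm{eff}}_L$.
\end{theorem}

In \cite{EK25} the result is stated in the following form, with an unspecified multiple of $\eps$ in the error terms.

\begin{corollary}\label{cor:sandwich}
Suppose in addition that $R^{\mathrm{eff}}_L>0$ and $\eps<1/4$. On an enlarged probability space there are exponential variables $E^{(K,\pm)}$ with parameters $(1\pm\eps)R^{\mathrm{eff}}_L$ such that
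\[
\liminf_{K\to\infty}\PP\big(E^{(K,-)}\le K\mu_K^L\Tinv\le E^{(K,+)}\big)\ge1-\eps .
\]
The same holds with the two parameters interchanged.
\end{corollary}

\subsection{Main Result 2: Valley with pit stop}

\begin{assumption}[Fitness valley with pit stop]\label{ass:pit}
We have $\ell=2$ and $\bn^1_0=\bn^2_0=:\bn_0$. One trait $0<w<L$ satisfies $p:=f^1_{w,0}>0>f^\av_{w,0}$. In both phases, $f^i_{L,0}>0$, and $f^i_{v,0}<0$ for all other $0<v<L$.
\end{assumption}

Unlike \cite{EK25}, we do not require $w>\alpha$. Put
\[
m^*_v=\bn_0\prod_{k=1}^v\frac{b^2_{k-1}}{|f^2_{k,0}|},\qquad
u^*_v=\frac{f^2_{L,0}}{b^2_L}\prod_{k=v}^{L-1}\frac{b^2_k}{|f^2_{k,0}|},\qquad
\pi_v=\prod_{k=w+1}^v\frac{b^1_{k-1}}{p-f^1_{k,0}},
\]
\[
Q=\int_0^\infty\ee^{-ps}\Bigg[\frac{b^1_L}{f^1_{L,0}}+\Bigg(\frac{b^2_L}{f^2_{L,0}}-\frac{b^1_L}{f^1_{L,0}}\Bigg)\ee^{-f^1_{L,0}s}\Bigg]^{-1}\dd s .
\]
Noting that $f^1_{0,0}=0$, we define
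\begin{equation}\label{eq:Gamma}
\Gamma_{\mathrm{in}}=\sum_{v=0}^wm^*_v\prod_{k=v}^{w-1}\frac{b^1_k}{p-f^1_{k,0}},\qquad
\Gamma_{\mathrm{out}}=\sum_{v=w}^{L-1}\pi_vu^*_v+\pi_{L-1}b^1_{L-1}Q .
\end{equation}

\begin{theorem}\label{thm:pit}
Under Assumptions \ref{ass:stand} and \ref{ass:pit}, for every $\eps\in(0,n_-)$, the variable $K\mu_K^L\ee^{p\lambda_KT_1}\lambda_K^{-1}\Tinv$ converges in law to an exponential variable with parameter $\Gamma_{\mathrm{in}}\Gamma_{\mathrm{out}}/\TS$.
\end{theorem}

The analogue of Corollary \ref{cor:sandwich} holds with the same proof.

\subsection{A common form of both results}
Given a positive solution $x$ of the logistic equation
\begin{equation}\label{eq:logistic}
\dot x=x\big(r_0(t)-c_{0,0}(t)x\big),
\end{equation}
let $F_v(t)=r_v(t)-c_{v,0}(t)x(t)$ be the growth rate of a rare trait $v$. Define
\begin{equation}\label{eq:u}
\begin{aligned}
u_L(t)&=\Big(\int_t^\infty b_L(s)\,\ee^{-\int_t^sF_L}\dd s\Big)^{-1},\\
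u_v(t)&=\int_t^\infty b_v(s)\,u_{v+1}(s)\,\ee^{\int_t^sF_v}\dd s\qquad(0<v<L),\\
R(t)&=K\mu^L\,b_0(t)\,x(t)\,u_1(t).
\end{aligned}
\end{equation}
Equation \eqref{eq:logistic} has a unique positive periodic solution $x^\circ$. Let $\cR_K$ be the mean of $R$ over one period for $x=x^\circ$.

\begin{theorem}\label{thm:general}
Suppose that Assumption \ref{ass:stand} holds, that $f^\av_{v,0}<0$ for $0<v<L$, and that $f^\av_{L,0}>0$. Then, for every $\eps\in(0,n_-)$ and every sequence of the form $\theta_K=K^{1+o(1)}\mu_K^L$,
\[
\lim_{K\to\infty}\Big|\,\E\Big[\ee^{-\theta_K\Tinv}\Big]-\frac{\cR_K}{\cR_K+\theta_K}\Big|=0 .
\]
\end{theorem}

\section{Heuristics and Discussion}\label{sec:heur}

\subsection{Explanation of the main results}
Suppose that the resident density were exactly $x(t)$ and that mutants did not compete with each other. An individual of trait $L$ alive at time $t$ would then have an infinite line of descent with probability $u_L(t)$, by Kendall's formula. For trait $v<L$ this probability is small, so its backward equation is almost linear, with solution $h_v=\mu^{L-v}u_v$. Successful mutants of trait 1 are therefore born at rate $K\mu b_0xh_1=R(t)$, and
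\[
\Phi(t,N)=\prod_{v=1}^L\big(1-h_v(t)\big)^{N_v}
\]
is the probability that none of the living mutants is successful.

We do not have to justify this picture. It only tells us which function to insert into the true generator. Two facts keep the errors small. First, $\ee^{C\lambda}=K^{o(1)}$ for every constant $C$, so whatever happens within a few periods is negligible against an error that is a negative power of $K$. Second, the error in the equation for $\Phi$ is a small multiple of $1-\Phi$, and $1-\Phi$ is close to zero except during a total time $K^{o(1)}$.

\subsection{On the pit stop constant}
Main Result 2 of \cite{EK25} has the time scale of Theorem \ref{thm:pit}, but another constant. Its derivation discards the $w$-mutants born in phase 2. However, those born within a time of order one before phase 1 may survive into it, and then they gain the full factor $\ee^{p\lambda T_1}$. They make up the term $v=w$ of $\Gamma_{\mathrm{in}}$. More generally, a typical crossing enters and leaves trait $w$ within a time of order one of a phase change, so the other traits cannot be treated as being in equilibrium. This is the reason for the sums in \eqref{eq:Gamma}.

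For an example, take $L=2$, $w=1$, $\alpha=1/2$, $T_1=T_2=1$, and let all competition rates be 1. Let $(b_0,d_0)=(2,1)$, $(b_2,d_2)=(4,1)$ and $b_1=3$ in both phases, and let $d^1_1=1$ and $d^2_1=4$. Then
\[
\bn_0=1,\qquad f^1_{1,0}=1,\qquad f^2_{1,0}=-2,\qquad f^i_{2,0}=2,\qquad f^i_{0,2}=-2,
\]
so all assumptions of \cite{EK25} hold. We find $\Gamma_{\mathrm{in}}=2+1$ and $\Gamma_{\mathrm{out}}=\frac34+\frac32$, and the rate is $27/8$. The formula of \cite{EK25} has $2$ in place of $2+1$ and gives $9/4$. Since $\eps$ is arbitrarily small in their statement, it is incompatible with Theorem \ref{thm:pit}.

\subsection{Possible generalizations}
Theorem \ref{thm:general} allows several pit stops, any number of phases, a varying resident equilibrium and a temporarily unfit trait $L$. These situations are proposed for further study in \cite[Section 3.2]{EK25}. In each of them, what remains is to find the asymptotics of the explicit integral $\cR_K$. We do this only in the two cases above.

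\section{Proofs}\label{sec:proofs}

Throughout, $K$ is large. The letters $C$ and $\kappa$ denote positive constants that depend only on the model parameters and may change from line to line. We write $a\lesssim b$ if $a\le K^{o(1)}b$, where the $o(1)$ is deterministic and uniform in time and state. In particular, $\ee^{C\lambda}\lesssim1$ and $\ln K\lesssim 1$.

\subsection{Proof of Theorem \ref{thm:general}}
Write $\theta=\theta_K$. We define a time $\tau$ at which the mutants stop being negligible, and take four steps:
\begin{itemize}
\item It is trait $L$ that triggers $\tau$ (Lemma \ref{lem:stable}).
\item Before $\tau$, little time is spent with promising mutants (Lemma \ref{lem:occ}).
\item The function $\Phi$ yields the Laplace transform of $\tau$ (Lemma \ref{lem:laplace}).
\item The invasion is complete soon after $\tau$ (Lemma \ref{lem:LV}).
\end{itemize}

\subsubsection{Weights and stopping time}
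A solution $x$ of \eqref{eq:logistic} that starts in $[n_-/2,2n_+]$, at any time, stays there, and the same is true for $[n_-,n_+]$. Its reciprocal solves the linear equation $\dot z=c_{0,0}-r_0z$, where $r_0\ge\kappa$. Hence there is a unique positive periodic solution $x^\circ$, it takes values in $[n_-,n_+]$, and $x-x^\circ$ decays exponentially. Within phase $i$, the difference $x-\bn^i_0$ decays exponentially as well. So each phase contributes at most $C$ to $\int|x-\bn_0|$, and for $s\le t$,
\begin{equation}\label{eq:Ff}
\int_s^t|F_v-f_{v,0}|\le C\Big(1+\frac{t-s}\lambda\Big).
\end{equation}
The integral of $f_{v,0}-f^\av_{v,0}$ over any interval is $O(\lambda)$. Therefore
\begin{equation}\label{eq:Fbound}
\int_s^tF_v\le C\lambda-\kappa(t-s)\quad(0<v<L),\qquad \int_s^tF_L\ge\kappa(t-s)-C\lambda .
\end{equation}
Thus the integrals in \eqref{eq:u} converge. Since $b_L\ge F_L$ and $\int_t^\infty F_L(s)\ee^{-\int_t^sF_L}\dd s=1$, we have $u_L\le1$. Then \eqref{eq:Fbound} gives $1\lesssim u_L$ and $u_v\lesssim1$ for all $v$, so that $R\lesssim\theta$. Differentiating,
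\begin{equation}\label{eq:uode}
-\dot u_v=F_vu_v+b_vu_{v+1}\quad(0<v<L),\qquad -\dot u_L=F_Lu_L-b_Lu_L^2 .
\end{equation}
We also use the simpler weights $a_v(t)=\int_t^\infty\ee^{\int_t^sF_v}\dd s$, for $0<v<L$, and $a_L(t)=(\int_t^\infty\ee^{-\int_t^sF_L}\dd s)^{-1}$. By \eqref{eq:Fbound} and $|F_v|\le C$, they satisfy
\begin{equation}\label{eq:a}
\dot a_v=-F_va_v-1,\quad \kappa\le a_v\lesssim1;\qquad\quad \dot a_L=-F_La_L+a_L^2,\quad 1\lesssim a_L\le C .
\end{equation}

For the rest of this subsection, $x$ is the solution with $x(0)=\bn^1_0$. As $|x-x^\circ|\le C\ee^{-\kappa t}$, downward induction in \eqref{eq:u} shows that $u_v(t)$ and $R(t)$ differ from their periodic versions by factors $\exp(O(\ee^{-\kappa t}))$. Consequently,
\begin{equation}\label{eq:H}
H(t):=\int_0^t\big(R(s)-\cR_K\big)\dd s\qquad\text{satisfies}\qquad\sup_{t\ge0}|H(t)|\lesssim\theta .
\end{equation}

Let $\beta=\min\{1/(2\alpha),1/4\}$, and let $\gamma\in(0,\beta/2)$ be a constant that will be chosen in Lemma \ref{lem:LV}. The constants $C$ and $\kappa$ do not depend on it. Put $\eta=K^{-\beta}$ and $\delta=K^{-\gamma}$, so that $\mu\le\eta^2$ and $K^{-1/4}\le\eta\le\delta^2$. With
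\[
Y_\pm=\pm\Big(\frac{N_0}{Kx}-1\Big),\qquad Y_*=\frac1K\sum_{0<v<L}a_vN_v,
\]
let $\tau$ be the first time at which
\[
Y_+\ge\delta,\qquad Y_-\ge\delta,\qquad Y_*\ge\eta\qquad\text{or}\qquad N_L\ge\delta^2K .
\]
Let $B$ be the event that $\tau<\infty$ and one of the first three inequalities holds at $\tau$. Before $\tau$, there are at most $C\delta^2K$ mutants, the total jump rate is at most $CK$, and
\begin{equation}\label{eq:D}
D_v=b_v-F_v+O(\delta)\qquad(1\le v\le L).
\end{equation}
All estimates of $\cA:=\partial_t+\mathcal L_t$ below refer to times before $\tau$.

For a function $G(t,N)$, write $G_t=G(t,N(t))$ and $\occ G=\E\int_0^\tau\ee^{-\theta t}G_t\dd t$. Up to time $\tau$, the process $N$ stays in a finite set. If $G$ is bounded and Lipschitz in $t$ on this set, Dynkin's formula reads
\begin{equation}\label{eq:dynkin}
\E\big[\ee^{-\theta\tau}G_\tau\big]+\theta\occ G=G_0+\occ{\cA G},
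\end{equation}
where $\ee^{-\theta\tau}G_\tau=0$ if $\tau=\infty$. For $G=1$ it says that $\E[\ee^{-\theta\tau}]+\theta\occ1=1$. So the left side of \eqref{eq:dynkin} is an average of values that $G_t$ takes up to time $\tau$.

\subsubsection{Stability of the resident and of the valley}

\begin{lemma}\label{lem:stable}
We have $\E[\ee^{-\theta\tau}\one_B]\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:logistic}, \eqref{eq:a} and \eqref{eq:D},
\begin{align}
\cA Y_\pm&=\frac{N_0}{Kx}\big(-c_{0,0}\,x\,Y_\pm+O(\delta^2)\big),\notag\\
\cA(a_vN_v)&=-N_v+O(\delta)a_vN_v+\mu a_vb_{v-1}N_{v-1}\le-\tfrac12N_v+C\mu a_vN_{v-1},\label{eq:drift}
\end{align}
for $0<v<L$. In particular, $\cA Y_*\le-K^{-o(1)}Y_*+K^{o(1)}\mu$. Let $(Y,y)$ be one of the pairs $(Y_\pm,\delta)$ and $(Y_*,\eta)$. In each case $\cA Y\lesssim1$, and $\cA Y\le-K^{-1/4-o(1)}$ whenever $Y\ge y/2$.

Put $G=\ee^{\sqrt KY}$. The jumps of $Y$ have size $\lesssim1/K$ and occur at rate at most $CK$. As $\ee^z\le1+z+z^2$ for $|z|\le1$, it follows that
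\[
\cA G\le G\big(\sqrt K\cA Y+K^{o(1)}\big).
\]
This is negative if $Y\ge y/2$, and at most $K\ee^{\sqrt Ky/2}$ otherwise. Since $G_0\le2$, formula \eqref{eq:dynkin} gives
\[
\E\big[\ee^{-\theta\tau}\one_{\{Y_\tau\ge y\}}\big]\le(2+K/\theta)\,\ee^{-\sqrt Ky/2}.
\]
The right side tends to zero, because $\sqrt Ky\ge K^{1/4}$ and $K/\theta$ grows polynomially.
\end{proof}

\subsubsection{Time spent with promising mutants}
Recall that $h_v=\mu^{L-v}u_v$ and $\Phi=\prod_{v\ge1}(1-h_v)^{N_v}$, with $0^0=1$. We have $0\le h_L\le1$, and $0\le h_v\lesssim\mu$ for $v<L$.

\begin{lemma}\label{lem:occ}
We have $\occ{1-\Phi}\lesssim1$.
\end{lemma}

\begin{proof}
We use the bound $1-\Phi\le\sum_{0<v<L}h_vN_v+\one_{\{N_L\ge1\}}$.

Let $0<v<L$. The function $a_vN_v$ is non-negative and vanishes initially, so $\occ{\cA(a_vN_v)}\ge0$ by \eqref{eq:dynkin}. Then \eqref{eq:drift} gives $\occ{N_v}\lesssim\mu\occ{N_{v-1}}$. Starting from $\occ{N_0}\le CK/\theta$, we obtain $\occ{h_vN_v}\lesssim K\mu^L/\theta\lesssim1$.

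For trait $L$, take $G=\ln(1+\zeta a_LN_L)$, where the constant $\zeta>0$ is so small that $\zeta a_L\le1/2$. Let $\sigma=\zeta a_L/(1+\zeta a_LN_L)$. A birth or a death in trait $L$ changes $G$ by $\ln(1\pm\sigma)\ge\pm\sigma-\sigma^2$, and incoming mutants only increase $G$. By \eqref{eq:a} and \eqref{eq:D},
\[
\cA G\ge N_L\sigma\big(a_L-F_L+b_L-D_L-C\sigma\big)\ge N_L\sigma\big(a_L-C\delta-C\zeta a_L\big)\ge\tfrac12N_L\sigma a_L,
\]
if $\zeta$ is small enough. For $N_L\ge1$ we have $N_L\sigma\ge\zeta a_L/2$. Hence $\one_{\{N_L\ge1\}}\lesssim\cA G$. Finally, $0\le G\le\ln K$ up to time $\tau$, so $\occ{\cA G}\le\ln K$ by \eqref{eq:dynkin}.
\end{proof}

\subsubsection{Crossing the fitness valley}

\begin{lemma}\label{lem:laplace}
We have $\E[\ee^{-\theta\tau}]=\cR_K/(\cR_K+\theta)+o(1)$.
\end{lemma}

\begin{proof}
If $N_v\ge1$, let $\Phi_v$ be the value of $\Phi$ after one individual of trait $v$ is removed, so that $\Phi=(1-h_v)\Phi_v$. Otherwise put $\Phi_v=0$. A death in trait $v$ changes $\Phi$ by $h_v\Phi_v$, and a birth into trait $v$ changes it by $-h_v\Phi$. Therefore
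\[
\cA\Phi=-\mu b_0N_0h_1\Phi+\sum_{v=1}^LN_v\Phi_v\Delta_v,
\]
where
\begin{align*}
\Delta_v&=-\dot h_v+D_vh_v-b_v(1-h_v)\big((1-\mu)h_v+\mu h_{v+1}\big)\qquad(v<L),\\
\Delta_L&=-\dot h_L+D_Lh_L-b_L(1-h_L)h_L .
\end{align*}
By \eqref{eq:uode}, $-\dot h_v=F_vh_v+\mu b_vh_{v+1}$ and $-\dot h_L=F_Lh_L-b_Lh_L^2$. Inserting this,
\begin{align*}
\Delta_v&=h_v\big[F_v+D_v-b_v+b_v\big(\mu+(1-\mu)h_v+\mu h_{v+1}\big)\big],\\
\Delta_L&=h_L\big[F_L+D_L-b_L\big].
\end{align*}
By \eqref{eq:D}, all square brackets are $O(\delta)$.

Now toss an independent coin for each mutant, with success probability $h_v$ for trait $v$. Then $\sum_vN_vh_v\Phi_v$ is the probability of exactly one success. It is at most $1-\Phi$, the probability of at least one. Since $\mu b_0N_0h_1=(1+O(\delta))R$, we arrive at
\[
\big|\cA\Phi-\theta\Phi+R+\theta\big|\le C\delta R+C(\delta+\theta+R)(1-\Phi).
\]
Apply $\occ\cdot$ to the right side. By $R\lesssim\theta$, $\theta\occ1\le1$ and Lemma \ref{lem:occ}, the result is $\lesssim\delta+\theta$. This tends to zero, because $\theta=K^{1-L/\alpha+o(1)}$ and $\alpha<L$. Moreover, \eqref{eq:dynkin} for $G=H$ and \eqref{eq:H} give $|\occ{R-\cR_K}|\le\sup|H|\to0$. As $\Phi$ starts from 1, formula \eqref{eq:dynkin} for $G=\Phi$ becomes
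\[
\E\big[\ee^{-\theta\tau}\Phi_\tau\big]=1-(\cR_K+\theta)\occ1+o(1).
\]
On $\{\tau<\infty\}\setminus B$ we have $\Phi_\tau\le\exp(-u_L(\tau)\delta^2K)\le\exp(-\sqrt K)$. So the left side tends to zero, by Lemma \ref{lem:stable}. Thus $(\cR_K+\theta)\occ1\to1$, and the claim follows from $\E[\ee^{-\theta\tau}]=1-\theta\occ1$.
\end{proof}

\subsubsection{Lotka--Volterra step and conclusion}

\begin{lemma}\label{lem:LV}
Let $\gamma$ be small enough. Uniformly on $\{\tau<\infty\}\setminus B$, the conditional probability of $\{\Tinv\le\tau+C\ln K\}$, given the past up to $\tau$, tends to one.
\end{lemma}

\begin{proof}
Let $X=N/K$. For $t\ge\tau$, let $n=(n_0,0,\dots,0,n_L)$ solve
\begin{equation}\label{eq:LV}
\dot n_v=n_v\Big(r_v-\sum_{w}c_{v,w}n_w\Big),
\end{equation}
with $n_0(\tau)=X_0(\tau)\in[n_-/2,2n_+]$ and $n_L(\tau)=X_L(\tau)\in[\delta^2,1]$. Then $|n|\le C$ at all times, and $|X(\tau)-n(\tau)|\le C\eta$. Write $\bar f=f^\av_{L,0}$ and $J=(12/\bar f)\ln(1/\delta)$.

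\emph{Step 1: The deterministic system completes the invasion by time $\tau+J$.}
The piecewise linear function $g(s)-\bar fs/2$ tends to $\pm\infty$ as $s\to\pm\infty$. Pick a level that it does not take at any phase boundary, and let $s_*$ be the smallest point at which this level is attained. Then $\lambda s_*$ is interior to a phase $i$, and
\[
g(s_*)-g(s)\ge\tfrac12\bar f\,(s_*-s)\qquad\text{for all }s\le s_* .
\]
In particular, $f^i_{L,0}>0$. By periodicity, the same holds for every point of $s_*+\TS\mathbb Z$. Let $t_1$ be the first time in $\lambda(s_*+\TS\mathbb Z)$ after $\tau+2J/3$.

Let $\hat x$ solve \eqref{eq:logistic} with $\hat x(\tau)=n_0(\tau)$, and put $\hat F=r_L-c_{L,0}\hat x$. By \eqref{eq:Ff}, $\int_s^{t_1}\hat F\ge\bar f(t_1-s)/4-C$ for $\tau\le s\le t_1$. Since $n_0\le\hat x$, the function $z=1/n_L$ satisfies $\dot z\le-\hat Fz+c_{L,L}$. Hence
\[
z(t_1)\le C\delta^{-2}\ee^{-\bar fJ/6}+C\int_\tau^{t_1}\ee^{-\bar f(t_1-s)/4}\dd s\le C .
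\]
So $n_L(t_1)\ge\kappa$, and phase $i$ continues for a further time of order $\lambda$. By Lemma \ref{lem:exclusion}, there is a constant $T(\eps)$ such that $n_0+|n_L-\bn_L|<\eps/2$ at time $t_1+T(\eps)$. This time is smaller than $\tau+J$, because $\lambda\ll\ln K$.

\emph{Step 2: The process follows the deterministic system.}
Stop $X$ when $|X-n|$ reaches 1. Until then, the drift of $X$ is the vector field of \eqref{eq:LV} plus $O(\mu)$, and this field is Lipschitz with constant $C$. The martingale part $M$ of $X$, started from 0 at time $\tau$, has jumps of size $1/K$ at rate at most $CK$. By Doob's inequality, $|M|\le\eta$ on $[\tau,\tau+J]$, except with conditional probability at most $CJ/(K\eta^2)\to0$. In that case Gronwall's inequality gives, up to the stopping,
\[
\sup_{[\tau,\tau+J]}|X-n|\le C(\eta+\mu J)\,\ee^{CJ}\le CK^{-\beta+12C\gamma/\bar f}.
\]
Choose $\gamma$ so that the exponent is negative. Then the stopping does not occur in this interval, and Step 1 shows that $\Tinv\le\tau+J$.
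\end{proof}

Before $\tau$ we have $N_0/K\ge(1-\delta)n_->\eps$, so $\Tinv\ge\tau$. By Lemmas \ref{lem:stable} and \ref{lem:LV},
\[
0\le\E\big[\ee^{-\theta\tau}\big]-\E\Big[\ee^{-\theta\Tinv}\Big]\le\E\big[\ee^{-\theta\tau}\one_B\big]+o(1)+C\theta\ln K\longrightarrow0 .
\]
Together with Lemma \ref{lem:laplace}, this proves Theorem \ref{thm:general}.\qed

\subsection{Proof of Theorem \ref{thm:strict}}
We apply Theorem \ref{thm:general} with $\theta_K=sK\mu^L$, for each $s>0$. By the continuity theorem for Laplace transforms, it suffices to show that, for $x=x^\circ$,
\begin{equation}\label{eq:goal}
\frac{\cR_K}{K\mu^L}=\frac1{\TS}\int_0^{\TS}(b_0xu_1)(\lambda t)\dd t\longrightarrow R^{\mathrm{eff}}_L .
\end{equation}
Fix $t\in(0,\TS)$ with $\lambda t$ interior to phase $i$. For each fixed $s\in\R$ we have $x(\lambda t+s)\to\bn^i_0$, and hence $F_v(\lambda t+s)\to f^i_{v,0}$. To find the limit of $u_L(\lambda t+s)$, we distinguish three cases.

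\emph{Case 1: $t\in A$.} The quotient $(g(t+r)-g(t))/r$ is continuous and positive for all $r>0$. It equals $f^i_{L,0}$ for small $r$ and tends to $f^\av_{L,0}$ as $r\to\infty$. So it is bounded below by some $\kappa_t>0$. By \eqref{eq:Ff}, the integrand in
\[
\frac1{u_L(\lambda t+s)}=\int_0^\infty b_L(\lambda t+s+r)\exp\Big(-\int_{\lambda t+s}^{\lambda t+s+r}F_L\Big)\dd r
\]
is at most $C\ee^{C|s|-\kappa_tr/2}$. Dominated convergence gives $u_L(\lambda t+s)\to f^i_{L,0}/b^i_L$.

\emph{Case 2: $g(t+r)<g(t)$ for some $r>0$.} By \eqref{eq:u} and $u_L\le1$, we have $u_L(t')\le\exp(\int_{t'}^{t''}F_L)$ for $t'\le t''$. With \eqref{eq:Ff}, this yields
\[
u_L(\lambda t+s)\le\exp\big(\lambda(g(t+r)-g(t))+O(1)\big)\longrightarrow0 .
\]

\emph{Case 3: neither holds.} Then $g\ge g(t)$ on $[t,\infty)$, with equality at some $t'>t$. So $t'$ is a local minimum of $g$. No slope of $g$ vanishes, hence $t'$ is a phase boundary and $g(t)$ belongs to a fixed countable set. For the same reason the level sets of $g$ are countable. Thus Case 3 concerns only countably many $t$.

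For $0<v<L$, Assumption \ref{ass:strict} and \eqref{eq:Ff} give $\int_{t'}^{t'+r}F_v\le C-\kappa r$. Therefore $u_v\le C$. By dominated convergence in \eqref{eq:u} and downward induction, in Cases 1 and 2 the limit of $u_v(\lambda t+s)$ exists for all $s$ and equals $b^i_v/|f^i_{v,0}|$ times that of $u_{v+1}(\lambda t+s)$. So, for almost every $t$, the bounded integrand in \eqref{eq:goal} converges to
\[
\bn^i_0\,b^i_0\Bigg(\prod_{v=1}^{L-1}\frac{b^i_v}{|f^i_{v,0}|}\Bigg)\frac{f^i_{L,0}}{b^i_L}
\]
if $t\in A$, and to 0 otherwise. Integrating gives \eqref{eq:goal}.\qed

\subsection{Proof of Theorem \ref{thm:pit}}
We apply Theorem \ref{thm:general} with $\theta_K=sK\mu^L\ee^{p\lambda T_1}/\lambda$. Now $x^\circ=\bn_0$ and $F_v=f_{v,0}$, and we have to show that
\[
S_K:=\int_{-\lambda T_2}^{\lambda T_1}b_0\,\bn_0\,u_1\dd t=\ee^{p\lambda T_1}\big(\Gamma_{\mathrm{in}}\Gamma_{\mathrm{out}}+o(1)\big).
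\]
Define periodic functions $m_0=\bn_0$ and $m_v(t)=\int_{-\infty}^t(b_{v-1}m_{v-1})(s)\,\ee^{\int_s^tf_{v,0}}\dd s$, for $0<v<w$. By \eqref{eq:uode}, the derivative of $m_vu_v$ is $b_{v-1}m_{v-1}u_v-b_vm_vu_{v+1}$. So the integral of $b_vm_vu_{v+1}$ over a period is the same for all $0\le v<w$. We take $v=w-1$ and insert the definition of $u_w$. With $\psi(t)=\int_0^tf_{w,0}$, this gives
\[
S_K=\int_{-\lambda T_2}^{\lambda T_1}\int_t^\infty(b_{w-1}m_{w-1})(t)\,(b_wu_{w+1})(s)\,\ee^{\psi(s)-\psi(t)}\dd s\dd t .
\]
Both $m_{w-1}$ and $u_{w+1}$ are bounded by $C$. The region $s<0$ contributes $O(\lambda)$, because $f^2_{w,0}<0$. In the region $s\ge0$ we substitute $s=\lambda T_1+r$. There we have
\[
\psi(t)\ge\kappa|t|,\qquad \psi(\lambda T_1+r)\le p\lambda T_1-\kappa|r| .
\]
For $r>0$, the second bound holds because the mean of $f_{w,0}$ over an interval that starts with phase 2 is at most $f^\av_{w,0}$. So the integrand, divided by $\ee^{p\lambda T_1}$, is at most $C\ee^{-\kappa|t|-\kappa|r|}$.

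By dominated convergence in their defining integrals, $m_v(t)\to\tilde m_v(t)$ for $v<w$, and $u_v(\lambda T_1+r)\to\tilde u_v(r)$ for $v>w$. The limits are given by the same formulas in an environment with a single phase change at time 0. The change is from phase 2 to phase 1 for $\tilde m_v$, and from phase 1 to phase 2 for $\tilde u_v$. In particular, $\tilde m_v=m^*_v$ on $(-\infty,0]$ and $\tilde u_v=u^*_v$ on $[0,\infty)$. Put
\[
\hat m_v=\int_0^\infty\ee^{-pt}\tilde m_v(t)\dd t,\qquad \hat u_v=\int_0^\infty\ee^{-pr}\tilde u_v(-r)\dd r .
\]
The limit of $\ee^{-p\lambda T_1}S_K$ is the product of an integral over $t\in\R$ and one over $r\in\R$. Splitting each of them at 0, we obtain
\[
\ee^{-p\lambda T_1}S_K\longrightarrow\big(m^*_w+b^1_{w-1}\hat m_{w-1}\big)\big(u^*_w+b^1_w\hat u_{w+1}\big).
\]
We have $\hat m_0=\bn_0/p$, and \eqref{eq:u} gives $\hat u_L=Q$. Taking Laplace transforms in the linear equations of phase 1 yields
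\begin{align*}
(p-f^1_{v,0})\,\hat m_v&=m^*_v+b^1_{v-1}\hat m_{v-1}&&(0<v<w),\\
(p-f^1_{v,0})\,\hat u_v&=u^*_v+b^1_v\hat u_{v+1}&&(w<v<L).
\end{align*}
Iterating these relations turns the two factors into $\Gamma_{\mathrm{in}}$ and $\Gamma_{\mathrm{out}}$.\qed

\appendix
\section{Appendix}\label{sec:app}

\subsection{Competitive exclusion}
The following fact is classical. We include the proof because we need uniformity in the initial value.

\begin{lemma}\label{lem:exclusion}
Freeze the parameters in a phase with $\bn_0>0$ and $f_{L,0}>0>f_{0,L}$, and let $M>1$. The solution $(n_0,n_L)$ of \eqref{eq:LV} with only the traits $0$ and $L$ present converges to $(0,\bn_L)$, uniformly over initial values in $(0,M]\times[1/M,M]$.
\end{lemma}

\begin{proof}
Here constants may depend on $M$. Both $r_0$ and $r_L$ are positive, and $n_0,n_L\le C$. The sum $y=n_0+n_L$ satisfies $\dot y\ge y(\min\{r_0,r_L\}-Cy)$, so $y\ge\kappa$ at all times. Hence
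\[
\frac{\mathrm d}{\mathrm dt}\Big(\frac{\ln n_L}{r_L}-\frac{\ln n_0}{r_0}\Big)=\frac{f_{L,0}}{r_L\bn_0}\,n_0+\frac{|f_{0,L}|}{r_0\bn_L}\,n_L\ge\kappa .
\]
The bracket is initially at least $-C$, and $n_L\le C$. It follows that $n_0(t)\le C\ee^{-\kappa t}$. Finally, $z=1/n_L$ solves $\dot z=c_{L,L}-(r_L-c_{L,0}n_0)z$ with $z(0)\le M$. By variation of constants, $z$ converges uniformly to $c_{L,L}/r_L=1/\bn_L$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:sandwich}}
Let $Z_K=K\mu^L\Tinv$, with distribution function $\Psi_K$. Let $\Psi$ and $\Psi_\pm$ be the exponential distribution functions with parameters $R^{\mathrm{eff}}_L$ and $(1\pm\eps)R^{\mathrm{eff}}_L$. Then
\[
\|\Psi_\pm-\Psi\|_\infty\le\frac{\eps}{\ee(1-\eps)}<\frac\eps2,
\]
and $\|\Psi_K-\Psi\|_\infty\to0$ by Theorem \ref{thm:strict} and the continuity of $\Psi$. Given $Z_K$, choose $U_K$ uniformly in $[\Psi_K(Z_K-),\Psi_K(Z_K)]$. Then $U_K$ is uniform on $[0,1]$, and $|U_K-\Psi(Z_K)|\le\|\Psi_K-\Psi\|_\infty$. The variables
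\[
E^{(K,\pm)}=\Psi_\pm^{-1}\big((U_K\pm\eps/2)\bmod1\big)
\]
have the required laws. On the event $\{\eps/2<U_K<1-\eps/2\}$, which has probability $1-\eps$, we have $\Psi(E^{(K,-)})<\Psi(Z_K)<\Psi(E^{(K,+)})$ for large $K$. The argument is unchanged if $\Psi_+$ and $\Psi_-$ are interchanged.\qed

\end{document}
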